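\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pa}{\operatorname{Pa}}
\newcommand{\pas}{\operatorname{Pa}^*}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\nchn}{\binom{n}{\floor{n/2}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Packing Posets with a Modified Rank Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many pairwise unrelated copies of a finite poset $P$ fit among the
subsets of $[n]$? Sperner answered this question for a single point, and
Griggs, Stahl, and Trotter for chains. Dove and Griggs, and independently
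Katona and Nagy, proved that in general the answer is asymptotic to
$\frac{1}{c(P)}\nchn$, where $c(P)$ is the least size of the convex closure
of a copy of $P$. We give a short, self-contained proof of this theorem and
of its induced version. The earlier constructions sort the copies
lexicographically and then distribute them over many levels. Ours takes the
middle level of one explicit function.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Write $\B_n$ for the subsets of $[n]=\{1,\dots,n\}$ ordered by inclusion, and
let $P$ be a finite nonempty poset. A \emph{weak embedding} is an injection
$f:P\to\B_n$ such that $a<b$ implies $f(a)\subset f(b)$, and its image is a
\emph{copy} of $P$. If the converse implication holds too, the embedding is
\emph{strong} and the copy is \emph{induced}. Two sets are \emph{related} if
one contains the other, equality included. Two families are \emph{unrelated}
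if no member of one is related to a member of the other. Following Dove and
Griggs~\cite{DovGri}, we write $\pa(n,P)$ for the largest size of a union of
pairwise unrelated copies of $P$ in $\B_n$, and $\pas(n,P)$ for the same
quantity with induced copies. Dividing by $|P|$ gives the largest number of
copies.

These quantities arise in forbidden subposet problems. For example, the
families studied by Katona and Tarj\'an~\cite{KatTar}, which contain neither
the poset $\V$ (one element below two others) nor its dual, are exactly the
unions of pairwise unrelated chains with one or two elements. For a single
chain the packing problem has an exact solution.

\begin{theorem}[\cite{GriStaTro}; see also \cite{Bol}]\label{thm:chain}
If $\Pa_k$ is the chain with $k+1$ elements and $n\ge k$, then
$\pa(n,\Pa_k)=(k+1)\binom{n-k}{\floor{(n-k)/2}}$.
\end{theorem}

The case $k=0$ is Sperner's theorem~\cite{Spe}. We will not use
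Theorem~\ref{thm:chain}, but its extremal family is our model. The function
$X\mapsto|X\setminus[k]|$ is constant on each subcube obtained by varying the
first $k$ coordinates, and it strictly increases along any inclusion between
different subcubes. So the subcubes on which it takes its middle value are
pairwise unrelated, and each of them holds a chain.

For a general poset the subcubes give way to convex closures. For
$\F\subseteq\B_n$, let $D(\F)$ consist of the subsets of members of $\F$, and
let $U(\F)$ consist of their supersets in $\B_n$. The \emph{closure} of $\F$ is
\[
\overline{\F}=D(\F)\cap U(\F).
\]
Let $c(P)$ be the least size of the closure of a copy of $P$ in any Boolean
lattice, and let $c^*(P)$ be the least size for an induced copy. Both exist,
since $a\mapsto\{b:b\le a\}$ is a strong embedding into the subsets of $P$.
For instance, $c(\Pa_k)=2^k$ and $c(\V)=3$. The two theorems we prove are due
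to Dove and Griggs~\cite{DovGri} and, independently, to Katona and
Nagy~\cite{KatNag}.

\begin{theorem}\label{main:one}
Every finite nonempty poset $P$ satisfies
\[
\pa(n,P)\sim\frac{|P|}{c(P)}\nchn\qquad(n\to\infty).
\]
\end{theorem}

\begin{theorem}\label{main:two}
Every finite nonempty poset $P$ satisfies
\[
\pas(n,P)\sim\frac{|P|}{c^*(P)}\nchn\qquad(n\to\infty).
\]
\end{theorem}

Most of the work in both earlier proofs lies in the lower bound. Dove and
Griggs fill layers of $\B_n$ in successive rounds, encode the layers by words,
and stack them in lexicographic order. Katona and Nagy, whose proof is the
simplest we know, use three steps. They label a small Boolean lattice by a
linear extension in which the closure is an interval. They use the labels to
encode and lexicographically sort copies of $P$ in a power of that lattice.
Finally, they give each of those copies its own level in the remaining
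coordinates.

From these papers we take the passage to closures, the division of
coordinates into blocks, the use of the first block that lies in the closure,
and the use of the remaining coordinates to adjust the rank. In particular,
our cells correspond to the ``good'' embeddings of~\cite{KatNag}. The new
point is that the copies need not be labeled, encoded, or sorted. It is enough
to count the blocks in the up-set and subtract the number in the down-set.
Adding a multiple of this difference to the rank outside the chosen block
gives a function that behaves just as $|X\setminus[k]|$ does above.

For the upper bound we count full chains, as Lubell~\cite{Lub} and both
earlier proofs do. One inequality for a pair of sets replaces the full
inclusion--exclusion of~\cite{DovGri} and the induction of~\cite{KatNag}.

Sections~\ref{sec:UB} and~\ref{sec:LB} prove Theorem~\ref{main:one} from
first principles. Section~\ref{sec:REM} observes that the same proof gives
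Theorem~\ref{main:two}.

\section{The Upper Bound}\label{sec:UB}

The following bound is not new: it follows from Kleitman's theorem on the
number of comparable pairs~\cite{Kle}. Counting such pairs along chains is
also a standard method; see~\cite{NoeScoSud}, and see~\cite{GalKan} for
related bounds. Here is a direct proof.

\begin{proposition}\label{prop:degree}
Let $0\le d<n$. If each member of $\G\subseteq\B_n\setminus\{\emptyset,[n]\}$
is related to at most $d$ other members, then $|\G|\le\frac{n}{n-d}\nchn$.
\end{proposition}

\begin{proof}
Of the $n!$ full (that is, maximal) chains of $\B_n$, let $b(A)$ pass through
$A$, and let $b(A,B)$ pass through both $A$ and $B$. Thus
$b(A)=|A|!\,(n-|A|)!\ge n!/\nchn$. If $A\subsetneq B$ are in $\G$, then
$0<|A|<|B|<n$, so
\[
\frac{b(A)+b(B)}{b(A,B)}=\binom{n-|A|}{n-|B|}+\binom{|B|}{|A|}
\ge(n-|A|)+|B|>n.
\]
A full chain containing $q$ members of $\G$ contains $\binom q2$ pairs of
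them, and $q-\binom q2\le1$. Summing over all full chains, with $A$ and $B$
ranging over $\G$, gives
\[
n!\ge\sum_A b(A)-\sum_{A\subsetneq B}b(A,B)
\ge\Big(1-\frac dn\Big)\sum_A b(A)
\ge\Big(1-\frac dn\Big)\frac{|\G|\,n!}{\nchn}.\qedhere
\]
\end{proof}

Now put $m=c(P)$, let $n\ge m$, and take $t$ pairwise unrelated copies of $P$
in $\B_n$. We may assume $t\ge2$. The closures are pairwise unrelated too: if
$S\subseteq S'$ lay in the closures of two different copies, then a member of
the first copy below $S$ would be contained in a member of the second above
$S'$. In particular, the closures are disjoint and avoid $\emptyset$ and
$[n]$. Choose $m$ sets from each closure. Proposition~\ref{prop:degree}
applies to the chosen sets with $d=m-1$, and yields
\begin{equation}\label{eq:upper}
tm\le\frac{n}{n-m+1}\nchn.
\end{equation}
This is the upper bound in Theorem~\ref{main:one}.

\section{The Lower Bound Construction}\label{sec:LB}

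Fix a weak embedding $f:P\to\B_k$ whose image has a closure of size $m=c(P)$.
Inside $\B_k$, put
\[
U=U(f(P)),\qquad D=D(f(P)),\qquad C=U\cap D,
\]
so that $f(P)\subseteq C$ and $|C|=m$. Fix an integer $r\ge1$, and let
$n\ge kr$. Cut $[kr]$ into $r$ blocks of size $k$, each identified with $[k]$.
A set $X\subseteq[n]$ is then described by its \emph{head}
$(X_1,\dots,X_r)\in(\B_k)^r$ and its \emph{tail} $X\setminus[kr]$.

Call $X$ \emph{good} if $X_i\in C$ for some $i$, and let $j(X)$ be the least
such $i$. The \emph{cell} of $X$ consists of the $m$ sets obtained by
replacing $X_{j(X)}$ with an arbitrary member of $C$. This replacement does
not change $j(X)$, so the cells partition the good sets. Each cell contains a
copy of $P$, obtained by using only the members of $f(P)$.

For a good set $X$, define
\begin{align*}
s(X)&=|X|-|X_{j(X)}|,\\
w(X)&=|\{i:X_i\in U\}|-|\{i:X_i\in D\}|,\\
\rho(X)&=s(X)+(k+1)\,w(X).
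\end{align*}
Since $C=U\cap D$, all three functions are constant on each cell. The next
lemma says that $\rho$ can serve as a rank function for the cells.

\begin{lemma}\label{lem:rank}
If $X\subseteq Y$ are good sets in different cells, then $\rho(X)<\rho(Y)$.
\end{lemma}

\begin{proof}
Since $U$ is an up-set and $D$ is a down-set, a block can enter $U$ or leave
$D$ as we pass from $X$ to $Y$, but it cannot leave $U$ or enter $D$.

If some block enters $U$ or leaves $D$, then $w(Y)\ge w(X)+1$. Also
$s(Y)\ge|Y|-k\ge s(X)-k$. Hence $\rho(Y)\ge\rho(X)+1$.

Otherwise $w(X)=w(Y)$, and the same blocks lie in $C$ for both sets, so
$j(X)=j(Y)$. Being in different cells, $X$ and $Y$ differ outside this block.
Hence $s(X)<s(Y)$, and again $\rho(X)<\rho(Y)$.
\end{proof}

Our packing is the middle level of $\rho$:
\[
\G=\{X\subseteq[n]: X\text{ is good and }\rho(X)=\floor{n/2}\}.
\]
By Lemma~\ref{lem:rank}, $\G$ is a union of pairwise unrelated cells, so it
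contains $|\G|/m$ pairwise unrelated copies of $P$. It remains to count $\G$.

Good sets have $2^{kr}-(2^k-m)^r$ possible heads. Once such a head is fixed,
$\rho(X)$ is the size of the tail plus an integer $z$ that depends only on the
head, with $|z|\le(2k+1)r$. The number of members of $\G$ with this head is
therefore
\begin{equation}\label{eq:tails}
\binom{n-kr}{\floor{n/2}-z}\sim2^{-kr}\nchn.
\end{equation}
(The ratio of the two binomial coefficients is
\[
\frac{(n-kr)!}{n!}\cdot\frac{\floor{n/2}!}{(\floor{n/2}-z)!}\cdot
\frac{\ceil{n/2}!}{(\ceil{n/2}-kr+z)!},
\]
which is asymptotic to $n^{-kr}(n/2)^{z}(n/2)^{kr-z}=2^{-kr}$.) Summing over
the heads, we obtain
\[
|\G|\sim\Big(1-\big(1-m2^{-k}\big)^r\Big)\nchn\qquad(n\to\infty).
\]
Since $r$ was arbitrary and $(1-m2^{-k})^r\to0$ as $r\to\infty$, there are
$(1-o(1))\frac1m\nchn$ pairwise unrelated copies of $P$ in $\B_n$. Together
with~\eqref{eq:upper}, this proves Theorem~\ref{main:one}.\qed

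\section{Concluding Remarks}\label{sec:REM}

To prove Theorem~\ref{main:two}, put $m=c^*(P)$. The closure of an induced
copy has at least $m$ members, so Section~\ref{sec:UB} applies unchanged. In
Section~\ref{sec:LB}, choose $f$ to be a strong embedding with
$|\overline{f(P)}|=m$. The copy in each cell is $f(P)$ placed in one block,
with a fixed set added outside that block, so it is induced.

The extension to a finite list of posets $P_1,\dots,P_\ell$, stated
in~\cite{DovGri}, follows as well. Given a packing by copies of these posets,
choose $c(P_i)$ sets from the closure of each copy of $P_i$.
Proposition~\ref{prop:degree}, with $d=\max_i c(P_i)-1$, shows that at most
$(1+o(1))\nchn$ sets are chosen. The union of the copies thus has size at most
\[
(1+o(1))\max_i\frac{|P_i|}{c(P_i)}\nchn,
\]
and a packing by the best single $P_i$ attains this. The induced case is the
same with $c^*$ in place of $c$.

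The construction also gives a rate of convergence, because it uses only
$O(r)$ tail sizes, where that of~\cite{KatNag} uses about $2^{kr}/m$. Take
$r=\ceil{2^k\ln n}$, so that $(1-m2^{-k})^r\le1/n$. The ratio displayed
after~\eqref{eq:tails} has $O(r)$ factors in its numerator and denominator
after cancellation, and each equals $n$ or $n/2$ up to relative error
$O(r/n)$. So~\eqref{eq:tails} holds with relative error $O(r^2/n)$, uniformly
over the heads. With~\eqref{eq:upper} this gives
\[
\pa(n,P)=\Big(1+O\Big(\frac{\log^2n}{n}\Big)\Big)\frac{|P|}{c(P)}\nchn,
\]
where the implied constant depends on $P$, and likewise for $\pas(n,P)$. Our
argument does not determine exact values. Katona and Nagy~\cite{KatNag}
conjecture a formula for $\V$, and Cz\'edli~\cite{Cze} gives one for induced
copies of posets with a least and a greatest element.

\end{document}
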